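\documentclass[leqno, 10pt]{amsart}
\usepackage{enumerate, amssymb, mathtools, hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={cyan}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\bx}{box}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
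\newcommand{\newterm}{\textsf}

\title[Noncommutative crepant resolutions for zonotopes]{Zonotopal toric singularities have noncommutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gorenstein toric singularity defined by a lattice zonotope, or by a Cayley sum of lattice zonotopes, has a noncommutative crepant resolution. This proves a conjecture of Van den Bergh for these polytopes in every dimension. The proof builds a tilting bundle for cubes from constructible sheaves on matroid polytopes and glues these local models along a stratification of a real torus.
\end{abstract}

\maketitle

\section{Introduction}

A \newterm{noncommutative crepant resolution} (NCCR) of a normal Gorenstein domain $R$ is an algebra that plays the role of a crepant resolution of $\Spec R$. By definition, it is an algebra $\End_R(L)$, with $L$ a nonzero reflexive module, which has finite global dimension and is maximal Cohen--Macaulay over $R$.

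The notion is due to Van den Bergh \cite{VdB04}, and toric singularities are its basic test case. A lattice polytope $P$ determines the Gorenstein affine toric variety $\Spec R_P$ whose cone is the cone over $P$. Up to torus factors, all Gorenstein affine toric varieties arise in this way. Triangulating $P$ always gives a crepant resolution by a Deligne--Mumford stack, and a noncommutative counterpart is expected \cite{VdB23}.

\begin{conjecture}[Van den Bergh] \label{conj: VdB}
For every lattice polytope $P$, the ring $R_P$ has an NCCR.
\end{conjecture}

This is known when $P$ is a polygon \cite{Bro12, IU15, SVdB20b}, when the weights of the Cox ring are quasi-symmetric \cite{SVdB17}, and when the class group has rank at most one \cite{Tom25, MS26}. Further families appear in \cite{HN19, SVdB20a, HM22, HN26}. We do not prove the conjecture in general. We settle it for \newterm{zonotopes}, the Minkowski sums of segments.

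\begin{theorem}[=Corollary \ref{cor: NCCR}] \label{thm: intro}
Conjecture \ref{conj: VdB} holds if $P$ is a lattice zonotope, and more generally if $P$ is a Cayley sum of lattice zonotopes. The module $L$ can be taken to be a sum of divisorial ideals, with $\End_{R_P}(L)$ derived equivalent to a crepant resolution of $\Spec R_P$ by a toric Deligne--Mumford stack.
\end{theorem}

Neither the dimension nor the class group is restricted. The simplest case is the $n$-cube, which gives the singularity
\[
x_1y_1=x_2y_2=\dots=x_ny_n.
\]
Its class group has rank $2^n-n-1$, and it is not quasi-symmetric for $n\geq 3$. For $n=2$ it is the conifold, and for $n=3$ it is one of the edge rings of \cite{HM22}. Permutohedra and all graphical zonotopes are also covered.

We begin with the cube. The triangulation of $[0,1]^n$ by chains of subsets gives a crepant resolution $Y$, and equivariant line bundles on $Y$ are integer functions on the vertices of the cube. We single out the \newterm{chain functions}. These are minima of affine functions whose slopes form a chain in a unit cube.

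\begin{theorem}[=Example \ref{ex: cube}]
The line bundles of the chain functions, taken up to isomorphism, are the summands of a tilting bundle on $Y$.
\end{theorem}

Up to affine functions, chain functions are rank functions of Schubert matroids. Sanchez \cite{San23} showed that such matroids give a full strong exceptional collection on the permutohedral variety, which is the central fiber of $Y$. We need vanishing on all of $Y$, and we prove it directly. For generation we pass from nef line bundles to constant sheaves on their polytopes, as in the coherent-constructible correspondence \cite{FLTZ11}, and use a sheaf version of an identity of Derksen--Fink \cite{DF10}.

A zonotope is a projection of a cube, so its singularity is a torus quotient of the one above. Its segments define a hyperplane arrangement on a real torus, which we translate into general position. The chambers of this arrangement index the known tilting bundles on Lawrence toric and hypertoric varieties \cite{SVdB17, HLS20, MW24}. For a zonotope they give too few summands. We show that the missing summands sit on the lower-dimensional strata, and are the chain functions on the set of hyperplanes through a stratum.

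\section*{Notation and conventions}
\begin{itemize}
\item We work over $\CC$, and lattice polytopes $P$ defining $R_P$ are full-dimensional in their affine lattice. We abbreviate maximal Cohen--Macaulay to MCM.
\item $D^b(X)$ is the bounded derived category of coherent sheaves. Objects \newterm{generate} it if no proper thick subcategory contains them. A \newterm{tilting bundle} is a generating vector bundle with no higher self-extensions.
\item For a finite set $E$, a subset $I\subseteq E$ and $d\in\RR^E$, we put $d(I)=\sum_{e\in I}d_e$. Thus vectors are also functions on $2^E$. The standard basis is $(\epsilon_e)_{e\in E}$, and $\mathbf 1=\sum_e\epsilon_e$. Vectors are ordered coordinatewise.
\item Topological properties of a poset refer to its order complex. We use freely that two order-preserving maps $f\leq g$ are homotopic.
\end{itemize}

\section{Tilting bundles for cubes}

Let $E$ be a finite set. An \newterm{affine function} on $2^E$ is a function $\lambda(I)=c+d(I)$ with $c\in\ZZ$ and $d\in\ZZ^E$, and $d$ is its \newterm{slope}. Affine functions form the character lattice of the toric variety of the cone over $[0,1]^E$. Its coordinate ring is spanned by the nonnegative ones. Writing $x_e,y_e,t$ for the monomials of the functions $\epsilon_e$, $1-\epsilon_e$, $1$, this ring is the complete intersection
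\[
S_E=Q_E/(x_ey_e-t : e\in E),\qquad Q_E:=\CC[t,x_e,y_e : e\in E].
\]
We grade both rings by slope, so $\deg x_e=\epsilon_e$, $\deg y_e=-\epsilon_e$ and $\deg t=0$.

The chains in $2^E$ are the simplices of a unimodular triangulation of the cube. Let $Y_E\to\Spec S_E$ be the resulting toric resolution. It has one toric divisor $D_I$ for each $I\subseteq E$. For $\varphi:2^E\to\ZZ$ put
\[
\cO(\varphi):=\cO\Big(\sum_I\varphi(I)D_I\Big),\qquad S(\varphi):=H^0(Y_E,\cO(\varphi)).
\]
The module $S(\varphi)$ has as a basis the affine functions $\lambda$ with $\lambda+\varphi\geq0$. An inequality $\varphi\leq\varphi'$ gives a torus equivariant inclusion $\cO(\varphi)\subseteq\cO(\varphi')$. The canonical bundle belongs to the constant function $-1$, so it is trivial. The function $-|I|^2$ gives an ample line bundle. By \cite[Theorem 9.1.3]{CLS},
\begin{equation} \label{eq: cohomology}
H^i(Y_E,\cO(\varphi))=\bigoplus_{\lambda\text{ affine}}\widetilde H^{i-1}\big(\{I : \lambda(I)+\varphi(I)<0\},\CC\big).
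\end{equation}

\begin{definition}
The \newterm{box} of $\varphi:2^E\to\ZZ$ is the smallest product $\bx(\varphi)=\prod_e[p_e,q_e]\subset\RR^E$ such that
\[
p_e\leq\varphi(I\cup e)-\varphi(I)\leq q_e\quad\text{whenever } e\notin I.
\]
A \newterm{chain function} is a function $\psi=\min(\lambda_0,\dots,\lambda_r)$, where the $\lambda_j$ are affine with slopes
\[
d^0\leq d^1\leq\dots\leq d^r\leq d^0+\mathbf 1.
\]
\end{definition}

The box of such a $\psi$ lies in $\prod_e[d^0_e,d^r_e]$, so its sides have length $0$ or $1$. Chain functions remain chain functions after adding an affine function or restricting to a face of the cube.

\begin{lemma} \label{lem: contractible}
If $\psi,\psi'$ are chain functions, then the poset $K=\{I:\psi'(I)<\psi(I)\}$ is empty or contractible.
\end{lemma}
\begin{proof}
Write $\psi'=\min(\lambda_0,\dots,\lambda_r)$ with slopes $d^0\leq\dots\leq d^r$, and choose $p\in\ZZ^E$ with $\bx(\psi)\subseteq\prod_e[p_e,p_e+1]$. We use induction on $|E|+r$.

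Suppose $d^0_e\geq p_e+1$ for some $e$. Then removing $e$ from a set does not increase $\psi'-\psi$. Hence $I\mapsto I\setminus e$ is a deformation retraction of $K$ onto $K\cap2^{E\setminus e}$, to which induction applies.

Otherwise $d^0\leq p$, so $\psi-\lambda_0$ is order-preserving. If $\lambda_0(E)<\psi(E)$, then $E$ is the greatest element of $K$, and $K$ is a cone. If not, then $\lambda_0\geq\psi$ everywhere. In that case $K$ is empty if $r=0$, and for $r>0$ we can omit $\lambda_0$ without changing $K$.
\end{proof}

We next turn to generation. A function $\varphi:2^E\to\ZZ$ is \newterm{submodular} if $\varphi(I\cup J)+\varphi(I\cap J)\leq\varphi(I)+\varphi(J)$. When moreover $\varphi(\emptyset)=0$, its \newterm{base polytope} is
\[
B(\varphi):=\{z\in\RR^E : z(E)=\varphi(E),\ z(I)\leq\varphi(I)\text{ for all } I\}.
\]
We use two standard facts, for which see \cite{Fuj05}.
\begin{enumerate}[(a)]
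\item For each maximal chain in $2^E$, the vector which agrees with $\varphi$ on that chain lies in $B(\varphi)$, and these vectors are the vertices. In particular $\varphi(I)=\max_{z\in B(\varphi)}z(I)$.
\item A nonempty intersection of $B(\varphi)$ with a product of intervals with integer endpoints is again the base polytope of an integer submodular function.
\end{enumerate}
By (a), an inclusion $B(\varphi)\subseteq B(\varphi')$ gives an inclusion $\cO(\varphi)\to\cO(\varphi')$. It also gives a restriction map $\CC_{B(\varphi')}\to\CC_{B(\varphi)}$ of constructible sheaves on $\RR^E$. The following lemma is the only part of the coherent-constructible correspondence that we need (compare \cite{FLTZ11, AFH23}).

\begin{lemma} \label{lem: dictionary}
Consider a bounded exact complex of sheaves on $\RR^E$ whose terms are finite sums of sheaves $\CC_{B(\varphi)}$, and whose differentials are matrices of scalar multiples of restriction maps. Replace each $\CC_{B(\varphi)}$ by $\cO(\varphi)$ and transpose the matrices. The result is an exact complex of equivariant vector bundles on $Y_E$.
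\end{lemma}
\begin{proof}
Fix an affine function $\lambda$ and a maximal chain $\mathcal I$, with affine chart $U_{\mathcal I}\subseteq Y_E$. Let
\[
C:=\{z\in\RR^E:\lambda(I)+z(I)\geq0\text{ for all } I\in\mathcal I\}.
\]
Then
\begin{align*}
\Gamma(U_{\mathcal I},\cO(\varphi))_\lambda\neq0 & \Leftrightarrow \lambda+\varphi\geq0\text{ on }\mathcal I & \text{by definition}\\
& \Leftrightarrow B(\varphi)\cap C\neq\emptyset & \text{by (a).}
\end{align*}
So on $U_{\mathcal I}$ and in weight $\lambda$, the new complex is dual to the complex obtained by applying $\Gamma(C,-)$ to the given one. Each $B(\varphi)\cap C$ is compact and convex, so the sheaves $\CC_{B(\varphi)}|_C$ have no higher cohomology. Hence $\Gamma(C,-)$ preserves exactness.
\end{proof}

\begin{proposition} \label{prop: submodular}
If $\varphi$ is submodular, then $\cO(\varphi)$ lies in the thick subcategory of the torus equivariant derived category of $Y_E$ generated by the line bundles of chain functions.
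\end{proposition}
\begin{proof}
We are free to add affine functions to $\varphi$. So assume $\varphi(\emptyset)=0$ and put $B=B(\varphi)$. We may also assume $|E|\geq2$, since otherwise $\varphi$ is affine.

Suppose that a hyperplane $z_e=c$ with $c\in\ZZ$ cuts $B$ into two smaller polytopes $B'$ and $B''$. By (b), Lemma \ref{lem: dictionary} applies to
\[
0\to\CC_B\to\CC_{B'}\oplus\CC_{B''}\to\CC_{B'\cap B''}\to0.
\]
After finitely many cuts and a translation, we are reduced to $B\subseteq[0,1]^E$. Then $\varphi$ is the rank function of a matroid.

For a possibly empty chain $\mathcal J$ of nonempty proper subsets of $E$, let
\[
B_{\mathcal J}:=\{z\in[0,1]^E: z(E)=\varphi(E),\ z(J)\leq\varphi(J)\text{ for } J\in\mathcal J\}\supseteq B.
\]
This is the base polytope of a Schubert matroid (see \cite{DF10}). Its rank function is
\[
I\mapsto\min_{J\in\mathcal J\cup\{\emptyset,E\}}\big(\varphi(J)+|I\setminus J|\big),
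\]
which is a chain function. The chains $\mathcal J$ are the simplices of a sphere $\Sigma$ of dimension $|E|-2$. Its coboundary maps, followed by evaluation on a fundamental class, define a complex
\[
0\to\CC_{B_\emptyset}\to\bigoplus_{|\mathcal J|=1}\CC_{B_{\mathcal J}}\to\dots\to\bigoplus_{|\mathcal J|=|E|-1}\CC_{B_{\mathcal J}}\to\CC_B\to0.
\]
By Lemma \ref{lem: dictionary}, it remains to check that the stalk at each $z\in B_\emptyset$ is exact.

If $z\in B$, the stalk is the reduced cochain complex of $\Sigma$ followed by its top cohomology, which is exact. If $z\notin B$, it is the reduced cochain complex of the subcomplex of $\Sigma$ induced on the complement of
\[
K:=\{J: g(J)>0\},\qquad g:=z-\varphi.
\]
Here $K$ is nonempty and contains neither $\emptyset$ nor $E$. Let $J_0$ maximize $g$. For $J\in K$ we have
\begin{align*}
g(J\cap J_0) & \geq g(J)+g(J_0)-g(J\cup J_0) & \text{by submodularity}\\
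& \geq g(J)>0 & \text{by the choice of $J_0$.}
\end{align*}
Thus $J\supseteq J\cap J_0\subseteq J_0$ contracts $K$. By Alexander duality, the complementary subcomplex is acyclic.
\end{proof}

\begin{theorem} \label{thm: cube}
Let $\psi,\psi'$ be chain functions and $\varphi=\psi'-\psi$. Then
\begin{enumerate}
\item $H^i(Y_E,\cO(\varphi))=0$ for $i>0$;
\item $S(\varphi)$ has a graded free resolution over $Q_E$ of length $|E|$, whose terms are finite sums of modules $Q_E(d)$ with $d\in\bx(\varphi)\cap\ZZ^E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from \eqref{eq: cohomology} and Lemma \ref{lem: contractible}, applied to $\psi$ and $\psi'+\lambda$. Since the canonical bundle of $Y_E$ is trivial, we get
\begin{align*}
\RHom_{S_E}(S(\varphi),S_E) & = R\Gamma(Y_E,\cO(-\varphi)) & \text{by (1) and Grothendieck duality}\\
& = S(-\varphi) & \text{by (1) with $\psi,\psi'$ exchanged.}
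\end{align*}
Hence $S(\varphi)$ is MCM over the Gorenstein ring $S_E$. It is also graded for the positive grading of $Q_E$ in which $x_e,y_e$ have degree $1$ and $t$ has degree $2$. So it has a minimal free resolution, of length $\dim Q_E-\dim S_E=|E|$.

Write $\bx(\varphi)=\prod_e[p_e,q_e]$. The component $S(\varphi)_u$ of slope $u$ is spanned by the functions $c+u$ with $c\geq-\min(u+\varphi)$. If $u_e+p_e\geq0$, then $u+\varphi$ and $u+\epsilon_e+\varphi$ both attain their minima on sets not containing $e$, where they agree. Therefore
\[
x_e:S(\varphi)_u\to S(\varphi)_{u+\epsilon_e}\quad\text{is bijective if } u_e+p_e\geq0.
\]
Using sets containing $e$ instead, we find that
\[
y_e:S(\varphi)_u\to S(\varphi)_{u-\epsilon_e}\quad\text{is bijective if } u_e+q_e\leq0.
\]
The Koszul complex computing $\Tor^{Q_E}(S(\varphi),\CC)_u$ is the cone of $x_e$ acting on the Koszul complex of the other variables. The source of this map involves only slopes with $e$-coordinate $u_e-1$ or $u_e$. So the cone is acyclic if $u_e>-p_e$. In the same way, using $y_e$, it is acyclic if $u_e<-q_e$. Thus all generators in the minimal resolution have slopes in $-\bx(\varphi)$, which is (2).
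\end{proof}

\begin{example} \label{ex: cube}
Modulo affine functions there are finitely many chain functions. The sum of their line bundles has no higher self-extensions by Theorem \ref{thm: cube}. It generates the positive powers of an ample line bundle by Proposition \ref{prop: submodular}, and these generate $D^b(Y_E)$ by \cite[Theorem 4]{Orl09}. So it is a tilting bundle. For $|E|=2$ the summands are given by $0$ and $\min(|I|,1)$, and we recover the usual tilting bundle on the resolved conifold.
\end{example}

\section{Application to zonotopes}

Let $N$ be a lattice of rank $n$ with dual $M$. Take a finite set $E=E_1\sqcup\dots\sqcup E_s$ and nonzero vectors $a_e\in N$, $e\in E$, which span $N_\RR$. The sets $E_b$ may be empty. These data define zonotopes and their \newterm{Cayley sum}
\[
Z_b:=\sum_{e\in E_b}[0,a_e],\qquad P:=\operatorname{conv}\Big(\bigcup_{b=1}^sZ_b\times\{f_b\}\Big)\subset N_\RR\oplus\RR^s,
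\]
where $f_1,\dots,f_s$ is the standard basis. Every Cayley sum of lattice zonotopes is isomorphic to such a $P$, and $s=1$ is the case of one zonotope. The ring $R:=R_P$ has dimension $n+s$.

We now apply the previous section to all $E_b$ at once. Put
\[
Y:=\prod_bY_{E_b},\qquad S:=\bigotimes_bS_{E_b},\qquad Q:=\bigotimes_bQ_{E_b},\qquad V:=\Spec Q.
\]
From now on a function $\varphi$ is a tuple of functions $\varphi_b:2^{E_b}\to\ZZ$. It is constant, affine, submodular or a chain function if each $\varphi_b$ is. We define $\cO(\varphi)$, $S(\varphi)$ and $\bx(\varphi)\subset\RR^E$ as products. By the K\"unneth formula, Proposition \ref{prop: submodular} and Theorem \ref{thm: cube} hold for $Y$ and $Q$.

Consider the injection
\[
\ell:M\to\ZZ^E,\qquad \ell(m)_e=\langle m,a_e\rangle.
\]
The group $G:=\Hom(\ZZ^E/\ell(M),\mathbb G_m)$ acts on $V$ and $Y$ through the grading by slope. A character $(m,c)\in M\oplus\ZZ^s$ lies in $R$ exactly when $c_b+\ell(m)(I)\geq0$ for all $b$ and all $I\subseteq E_b$. Hence
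\[
R=S^G.
\]

A \newterm{relation} is a vector $\gamma\in\RR^E$ with $\sum_e\gamma_ea_e=0$, and a \newterm{circuit} is a nonzero relation of minimal support. Fix $\theta\in\ZZ^E$ with $\theta\cdot\gamma\neq0$ for every circuit, and view it as a character of $G$. By the Hilbert--Mumford criterion, the $\theta$-semistable locus $V^{ss}$ is the complement of the subspaces
\begin{equation} \label{eq: unstable}
\{x_e=0\text{ if }\gamma_e>0,\ \ y_e=0\text{ if }\gamma_e<0\},
\end{equation}
where $\gamma$ runs over the relations with $\theta\cdot\gamma>0$. These subspaces have codimension at least two because no $a_e$ is zero. Our choice of $\theta$ makes all semistable points stable, so $G$ acts properly on $V^{ss}$. Let $U\subseteq Y$ be the preimage of $V^{ss}$ and set
\[
X:=[U/G].
\]
This is a smooth separated toric Deligne--Mumford stack, proper and birational over $\Spec R$. It is crepant, since its canonical bundle is given by the constant function $-1$. Each $\cO(\varphi)$ descends to $X$, and its isomorphism class there depends only on $\varphi$ modulo constants and $\ell(M)$.

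Call $d\in\ZZ^E$ \newterm{conic} if $\|d-\ell(m)\|_\infty<1$ for some $m\in M_\RR$. The next lemma is well known; its last assertion goes back to Stanley \cite{Sta82}.

\begin{lemma} \label{lem: conic}
If $d$ is conic, then $R\Gamma(V^{ss},\cO_V(d))^G=Q(d)^G$, and this module is MCM over $Q^G$.
\end{lemma}
\begin{proof}
Let $\mathfrak b\subseteq Q$ be the ideal of the unstable locus and $\mathfrak m\subset Q^G$ the monomial maximal ideal. We must show that $H^i_{\mathfrak b}(Q(d))^G=0$ for all $i$, and that $H^i_{\mathfrak mQ}(Q(d))^G=0$ for $i<\dim Q^G$.

Suppose first that $d=0$. The first vanishing follows from the codimension bound and Demazure vanishing \cite[Theorem 9.2.3]{CLS} on the semiprojective toric variety $V^{ss}/G$. The second is Hochster's theorem \cite[Theorem 9.2.9]{CLS}.

In general, both local cohomologies are computed by \v Cech complexes of monomials. Their component at a Laurent monomial with exponent vector $\omega$ therefore depends only on the set of negative entries of $\omega$. Let $\omega$ have slope in $d+\ell(M)$. As $d$ is conic, there is a rational exponent vector $\eta$ with entries in $[0,1)$ such that $\omega+\eta$ has slope in $\ell(M_{\mathbb Q})$. The negative entries of $\omega$ and $\omega+\eta$ occur in the same places, and a positive multiple of $\omega+\eta$ is the exponent vector of a $G$-invariant Laurent monomial. This reduces both claims to $d=0$.
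\end{proof}

We now choose the summands. Fix a translate $A$ of $\ell(M_\RR)$ in $\RR^E$ such that
\begin{equation} \label{eq: generic}
\text{for all $z\in A$, the vectors $a_e$ with $z_e\in\tfrac12+\ZZ$ are linearly independent.}
\end{equation}
A very general translate has this property. The conditions $z_e\in\frac12+\ZZ$ then define a normal crossing arrangement on the real torus $A/\ell(M)$.

\begin{definition}
Let $F=\prod_eF_e$, where each $F_e$ is $\{p_e\}$ or $[p_e,p_e+1]$ with $p_e\in\ZZ$. We call $F$ \newterm{admissible} if some $z\in A$ satisfies
\[
z_e=p_e+\tfrac12\ \text{ when } F_e=[p_e,p_e+1],\qquad |z_e-p_e|<\tfrac12\ \text{ when } F_e=\{p_e\}.
\]
A chain function is admissible if its box is.
\end{definition}

Admissible boxes modulo $\ell(M)$ correspond to the strata of the arrangement on the torus. So there are finitely many admissible chain functions modulo constants and $\ell(M)$. Let $\Psi$ be a set of representatives and put
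\[
T:=\bigoplus_{\psi\in\Psi}\cO(\psi)\in D^b(X).
\]

\begin{lemma} \label{lem: vanishing}
If $\psi,\psi'$ are admissible chain functions, then
\[
\RHom_X(\cO(\psi),\cO(\psi'))=S(\psi'-\psi)^G,
\]
and this module is MCM over $R$.
\end{lemma}
\begin{proof}
By \eqref{eq: generic}, the half-integer coordinates of a point of $A$ can be perturbed independently within $A$. Hence every vertex $p$ of an admissible box satisfies $\|p-z\|_\infty<\frac12$ for some $z\in A$. Put $\varphi=\psi'-\psi$. Each lattice point of $\bx(\varphi)$ is the difference of a vertex of $\bx(\psi')$ and a vertex of $\bx(\psi)$, and is therefore conic.

Let $F_\bullet\to S(\varphi)$ be the resolution from Theorem \ref{thm: cube}. Then
\begin{align*}
R\Gamma(X,\cO(\varphi)) & = R\Gamma(V^{ss},S(\varphi))^G & \text{by Theorem \ref{thm: cube}(1)}\\
& = R\Gamma(V^{ss},F_\bullet)^G & \text{by Theorem \ref{thm: cube}(2)}\\
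& = F_\bullet^G & \text{by Lemma \ref{lem: conic}}\\
& = S(\varphi)^G & \text{since taking invariants is exact.}
\end{align*}
Moreover, $F_\bullet^G$ is a resolution of length $|E|$ by MCM modules over $Q^G$, a ring of dimension $|E|+n+s$. The depth lemma gives
\[
\depth S(\varphi)^G\geq n+s=\dim R. \qedhere
\]
\end{proof}

The last step of the next proof adapts the window argument of \v Spenko--Van den Bergh \cite{SVdB17}. We run it separately on each flat of the arrangement.

\begin{lemma} \label{lem: generation}
The bundle $T$ generates $D^b(X)$.
\end{lemma}
\begin{proof}
The positive powers of an equivariant ample line bundle generate $D^b(U)$ \cite[Theorem 4]{Orl09}. Since $G$ is diagonalizable, their twists by characters generate $D^b(X)$. We can take all of these bundles to come from submodular functions. By Proposition \ref{prop: submodular}, it is thus enough to show that the thick subcategory $\mathcal D$ generated by $T$ contains $\cO(\psi)$ for each chain function $\psi$.

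Let $H\subseteq E$ be the set of directions in which $\bx(\psi)$ has length $1$. We use induction on $|H|=\dim\bx(\psi)$. Let $\mathcal D_0$ be the thick subcategory generated by the chain functions whose boxes have dimension less than $|H|$. It is stable under twisting by $\ZZ^E$, and $\mathcal D_0\subseteq\mathcal D$ by induction.

\smallskip
\emph{Step 1. For $e\in H$, multiplication by $x_e$ or $y_e$ on $\cO(\psi)$ is zero in $D^b(X)/\mathcal D_0$.}

After a twist, the side of $\bx(\psi)$ in direction $e$ is $[0,1]$. In the component of $\psi$ containing $e$, set $\psi^+(I)=\psi(I\cup e)$ and $\psi^-(I)=\psi(I\setminus e)$, and leave the other components unchanged. Then $\psi^\pm$ are chain functions with boxes of smaller dimension. In that component,
\[
\psi\leq\psi^-+\epsilon_e\leq\psi+\epsilon_e,\qquad \psi\leq\psi^+\leq\psi+1-\epsilon_e.
\]
The two composite inclusions of line bundles are the multiplications by $x_e$ and $y_e$, so both factor through $\mathcal D_0$.

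\smallskip
\emph{Step 2. Let $\gamma$ be a circuit and $d\in\ZZ^E$. Then $\mathcal D_0$ contains a Koszul complex formed by the line bundles}
\begin{equation} \label{eq: Koszul}
\cO\Big(\psi+d-\sum_{e\in J}\sgn(\gamma_e)\epsilon_e\Big),\qquad J\subseteq\supp\gamma\setminus H,
\end{equation}
\emph{in which $\cO(\psi+d)$ is the first or last term.}

Replacing $\gamma$ by $-\gamma$ only translates $d$ and replaces $J$ by its complement, so assume $\theta\cdot\gamma>0$. For $e\in\supp\gamma$, let $\xi_e$ be $x_e$ if $\gamma_e>0$ and $y_e$ if $\gamma_e<0$. For $C\subseteq\supp\gamma$, let $K_C$ be the Koszul complex of $(\xi_e)_{e\in C}$ tensored with $\cO(\psi)$. By \eqref{eq: unstable}, the complex $K_{\supp\gamma}$ is exact on $X$.

Suppose that $K_C\in\mathcal D_0$ and $e\in C\cap H$. Then $\xi_e$ is an isomorphism in $D^b(X)/\mathcal D_0$ from $K_{C\setminus e}$ to a twist of itself, and so are all its powers. On the other hand, $\xi_e$ is a natural transformation of exact functors, and by Step 1 it vanishes in the quotient on each term of $K_{C\setminus e}$. So some power of it vanishes on $K_{C\setminus e}$. Hence $K_{C\setminus e}\in\mathcal D_0$. Removing the elements of $H$ one at a time and twisting proves the claim.

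\smallskip
\emph{Step 3. We have $\cO(\psi)\in\mathcal D$.}

If $H$ contains the support of a circuit, this is Step 2. So assume that the $a_e$, $e\in H$, are independent. Let $c$ be the center of $\bx(\psi)$ and put
\[
A_H:=\{z\in A:z_e=c_e\text{ for } e\in H\},\qquad M_H:=\{m\in M:\langle m,a_e\rangle=0\text{ for } e\in H\}.
\]
The affine space $A_H$ is nonempty. For $d\in\ZZ^{E\setminus H}$ define
\[
\rho(d):=\min_{z\in A_H}\|c+d-z\|_\infty .
\]
Among the points $z$ attaining the minimum, choose one for which $w:=c+d-z$ has the fewest coordinates of absolute value $\rho(d)$, and call this number $\nu(d)$. The function $\rho$ is proper on $\ZZ^{E\setminus H}/\ell(M_H)$, so it takes finitely many values below any bound. We may therefore prove $\cO(\psi+d)\in\mathcal D$ by lexicographic induction on $(\rho(d),\nu(d))$.

If $\rho(d)<\frac12$, then $\psi+d$ is admissible. Suppose $\rho:=\rho(d)\geq\frac12$ and let $W=\{e:|w_e|=\rho\}$, which is disjoint from $H$. By minimality of $z$, no $m\in(M_H)_\RR$ satisfies $w_e\langle m,a_e\rangle>0$ for all $e\in W$. So a nontrivial nonnegative combination of the vectors $w_ea_e$, $e\in W$, lies in the span of the $a_e$, $e\in H$. Every relation is a sum of circuits whose signs agree with its own. Hence there is a circuit $\gamma$ such that
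\[
C:=\supp\gamma\setminus H\subseteq W,\qquad \sgn\gamma_e=\sgn w_e\ \text{ for } e\in C.
\]
If $\rho=\frac12$, then $z_e\in\frac12+\ZZ$ for all $e\in\supp\gamma$, contrary to \eqref{eq: generic}. Thus $\rho>\frac12$, and so $|\rho-1|<\rho$. For each nonempty $J\subseteq C$, testing with the same point $z$ shows that $d-\sum_{e\in J}\sgn(\gamma_e)\epsilon_e$ has smaller $(\rho,\nu)$ than $d$. By induction, all bundles in \eqref{eq: Koszul} with $J\neq\emptyset$ lie in $\mathcal D$. Step 2 now gives $\cO(\psi+d)\in\mathcal D$.
\end{proof}

Combining the two lemmas, we obtain

\begin{corollary} \label{cor: tilting}
The bundle $T$ is a tilting bundle on $X$. The algebra $\Lambda:=\End_X(T)$ is MCM over $R$ and has finite global dimension, and $D^b(X)\simeq D^b(\operatorname{mod}\Lambda)$.
\end{corollary}
\begin{proof}
Lemmas \ref{lem: vanishing} and \ref{lem: generation} show that $T$ is tilting and that $\Lambda$ is MCM. In particular, $D^b(X)$ is equivalent to the category of perfect $\Lambda$-modules.

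As in the proof of Lemma \ref{lem: generation}, $D^b(X\times X)$ is generated by external products of line bundles. Hence $T^\vee\boxtimes T$ is a tilting bundle on $X\times X$. It identifies $D^b(X\times X)$ with the category of perfect $\Lambda$-bimodules. The diagonal $\Delta$ of $X$ is finite, so $\Delta_*\cO_X$ is coherent, and the corresponding bimodule is
\[
\RHom(T^\vee\boxtimes T,\Delta_*\cO_X)=R\Gamma(X,T\otimes T^\vee)=\Lambda.
\]
So $\Lambda$ has a finite projective resolution as a bimodule, and its global dimension is finite.
\end{proof}

It remains to exhibit $\Lambda$ as the endomorphism algebra of an $R$-module. Each vertex of $P$ can be written uniquely as $v_{b,I}=(\sum_{e\in I}a_e,f_b)$, where
\begin{equation} \label{eq: vertex}
I=\{e\in E_b:\langle u,a_e\rangle<0\}
\end{equation}
for some $u\in M$ which vanishes on none of the $a_e$. Let $D_{b,I}$ be the corresponding toric divisor of $\Spec R$. We write $R(\varphi)$ for the divisorial ideal of sections of $\sum\varphi_b(I)D_{b,I}$, the sum being over the vertices of $P$.

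\begin{corollary} \label{cor: NCCR}
Conjecture \ref{conj: VdB} holds for every Cayley sum $P$ of lattice zonotopes. Explicitly,
\[
\End_R\Big(\bigoplus_{\psi\in\Psi}R(\psi)\Big)
\]
is an NCCR of $R=R_P$, and it is derived equivalent to the crepant resolution $X$.
\end{corollary}
\begin{proof}
Let $\psi,\psi'\in\Psi$ and $\varphi=\psi'-\psi$. We have $\Hom_R(R(\psi),R(\psi'))=R(\varphi)$. By Corollary \ref{cor: tilting}, it is enough to prove that the inclusion of monomial fractional ideals
\[
S(\varphi)^G\subseteq R(\varphi)
\]
is an equality. The left side is reflexive by Lemma \ref{lem: vanishing}. So we need only find, for each vertex $v_{b,I}$, a monomial in it of order exactly $-\varphi_b(I)$ along $D_{b,I}$.

Let $m$ be a large positive multiple of the vector $u$ in \eqref{eq: vertex}. Then $\ell(m)+\varphi_b$ attains its minimum over $2^{E_b}$ at $I$. Put $c_b=-\ell(m)(I)-\varphi_b(I)$, and take $c_{b'}$ large for $b'\neq b$. The character $(m,c)$ lies in $S(\varphi)^G$ and pairs with $v_{b,I}$ to $-\varphi_b(I)$.
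\end{proof}

\begin{example}
Let $P$ be the hexagon with segments $(1,0)$, $(0,1)$, $(1,1)$, so that $\Spec R$ is the anticanonical cone over the del Pezzo surface of degree six. The arrangement consists of three circles on a $2$-torus, with three chambers and three crossing points. Each chamber contributes an affine function to $\Psi$. Each crossing point contributes a twist of the function $\min(|I|,1)$ on its two circles. The edges contribute nothing. This gives six summands, the normalized area of $P$.
\end{example}

\begin{remark}
Divisorial ideals cannot suffice for Conjecture \ref{conj: VdB} in general. There is a Gorenstein toric fourfold which has an NCCR but none given by a sum of modules of rank one \cite{SVdB17, SVdB20a}.
\end{remark}

\end{document}
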